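\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[final]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Srad}{S_{\alpha,\mathrm{rad}}}

\begin{document}

\title[A short proof of quantitative symmetry breaking]{A short proof of quantitative symmetry breaking for weighted Emden-Fowler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the groundstates of $-\Delta u=V(|x|)|u|^{p-1}u$ in the unit ball of $\R^N$ with Dirichlet conditions, where $V$ is the $\alpha$-th power of a piecewise linear function vanishing at $|x|=R$. For $N\geq3$, Mercuri and Moreira dos Santos found an explicit condition on $R$ under which groundstates are nonradial for large $\alpha$. We prove their theorem, with the same constants, from the Cauchy-Schwarz inequality, two elementary integrals and a rescaled test function. The equation itself is never used. For $N=2$ the same argument allows $R=R(\alpha)$ to decay logarithmically, rather than like a power of $\alpha$.
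\end{abstract}

\maketitle

\section{Introduction and results}

Given $\alpha>0$ and $R\in[0,1)$, let
\begin{equation}\tag{$V$}\label{weight}
V(r)=\begin{cases}
\left(1-\frac rR\right)^\alpha & \text{if } 0\leq r<R,\\[3pt]
\left(1-\frac{1-r}{1-R}\right)^\alpha & \text{if } R\leq r\leq1.
\end{cases}
\end{equation}
This note concerns the Dirichlet problem
\begin{equation}\tag{$\mathcal P$}\label{eq}
\begin{cases}
-\Delta u=V(|x|)\,|u|^{p-1}u & \text{in } B,\\
u=0 & \text{on } \partial B,
\end{cases}
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\geq2$ and $p>1$, with $p<\frac{N+2}{N-2}$ when $N\geq3$.

For $R=0$ the weight is $|x|^\alpha$, and \eqref{eq} is the equation that H\'enon \cite{Henon} introduced as a model of spherical stellar systems. Smets, Su and Willem \cite{SSW} proved that its groundstates are nonradial when $\alpha$ is large. In the limiting case $R=1$ the weight $(1-|x|)^\alpha$ is decreasing, and positive solutions are radial by Gidas, Ni and Nirenberg \cite{GNN}. The intermediate weights \eqref{weight} are due to Mercuri and Moreira dos Santos \cite{MM}, who showed that for $N\geq3$ symmetry breaking persists in an explicit range of $R$. Our purpose is to give a short proof of that result. Other weights are treated in \cite{CST,CMS,Kajikiya}.

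\subsection*{Notation}
Let $\omega=|\mathbb S^{N-1}|$, and write $\|\cdot\|_2$ for the norm of $L^2(B)$. We abbreviate
\[
q=p+1,\qquad \sigma=N-\frac{q(N-2)}{2},\qquad d=\max\{R,1-R\}.
\]
For $N\geq3$ the assumptions on $p$ say exactly that $0<\sigma<2$, while $\sigma=2$ for $N=2$. Let
\[
S_\alpha=\inf_{0\neq u\in H^1_0(B)}\frac{\int_B|Du|^2\dif x}{\left(\int_BV(|x|)|u|^{q}\dif x\right)^{2/q}}.
\]
The infimum of the same quotient over radial functions is denoted by $\Srad$. The infimum over $H^1_0(B)$ with $V$ replaced by $1$ is the subcritical Sobolev constant $S$. By homogeneity,
\[
S_\alpha^{-q/2}=\sup\left\{\int_BV(|x|)|u|^q\dif x\ :\ u\in H^1_0(B),\ \|Du\|_2=1\right\},
\]
and likewise for $\Srad$ and $S$. The \emph{groundstates} of \eqref{eq} are the minimisers for $S_\alpha$, multiplied by the constant that makes them solutions. In particular, no groundstate is radial if $S_\alpha<\Srad$.

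\subsection*{Main results}
The following is \cite[Theorem 1.2]{MM}, apart from the last sentence, which our proof also gives.

\begin{thm}[Quantitative symmetry breaking]\label{main}
Let $N\geq3$ and $1<p<\frac{N+2}{N-2}$, and define
\[
K=(N-2)^{-\frac{p+1}{2}}\,|\mathbb S^{N-1}|^{\frac{1-p}{2}}\,\Gamma\left(N-\frac{(p+1)(N-2)}{2}\right).
\]
Suppose that $R\in[0,1)$ satisfies
\begin{equation}\label{condition}
R^{\frac{2N}{p+1}-(N-2)}\min\left\{e^{\frac{4}{R(p+1)}},e^{\frac{4}{(1-R)(p+1)}}\right\}<K^{-\frac{2}{p+1}}S^{-1},
\end{equation}
where the first exponential is $+\infty$ if $R=0$. Then there is $\alpha(R)$ such that, whenever $\alpha>\alpha(R)$, we have $S_\alpha<\Srad$ and no groundstate of \eqref{eq} is radial. A single value of $\alpha(R)$ serves for all $R$ in any compact set on which \eqref{condition} holds.
\end{thm}

The theorem follows by comparing an upper bound for $S_\alpha$ with a lower bound for $\Srad$. The upper bound, in Section \ref{sec:upper}, is the test function argument of \cite{SSW} and \cite[Lemma 2.1]{MM}, which we reprove in a few lines. The main work in \cite{MM} is the lower bound. There the boundary gradient of a radial minimiser is estimated from above through the equation, and from below through the identities of Pohozaev and Nehari together with Ni's radial inequality \cite{Ni}. The resulting implicit inequality for the energy is then analysed in two asymptotic regimes.

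Section \ref{sec:lower} replaces all of this by a direct estimate, valid for every radial function. Inserting Ni's inequality straight into the quotient is a known device. It is used in \cite[Lemma 4.5]{MM} for $R=p=1$, and by Corr\^ea Junior, Moreira dos Santos and Schiera \cite[Section 3]{CMS} for the weight $(4|x|(1-|x|))^\alpha$. For the weight \eqref{weight}, however, this device loses too much near $\partial B$. The region $|x|>R$ contributes a term of order $\alpha^{-1}$, which is negligible against the main term of order $\alpha^{-\sigma}$ only when $p>\frac N{N-2}$. The remedy is to keep the factor $1-r^{N-2}$, which the Cauchy-Schwarz inequality provides and which the usual form of Ni's inequality discards. The contribution of that region then drops to $O(\alpha^{-2})$, and this is negligible for every $p>1$. The pointwise bound with this factor is classical. A related estimate from the boundary is used on the annulus, after a change of variable, by Calanchi, Secchi and Terraneo \cite[Section 2]{CST}.

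In the plane the same argument improves \cite[Theorem 1.6]{MM}, where it is assumed that $R(\alpha)=O(\alpha^{-\delta})$ for some $\delta>0$.

\begin{thm}[Moving shell in the plane]\label{plane}
Let $N=2$ and $p>1$, and suppose that $R=R(\alpha)\in[0,1)$ satisfies
\[
\lim_{\alpha\to\infty}R(\alpha)\,(\ln\alpha)^{\frac{p+1}{4}}=0.
\]
Then for all large $\alpha$ we have $S_\alpha<\Srad$, and no groundstate of \eqref{eq} is radial.
\end{thm}

\section{Estimate for $S_\alpha$}\label{sec:upper}

\begin{lem}\label{upper}
For $N\geq2$, $R\in[0,1)$ and $\alpha>4$,
\[
\alpha^\sigma S_\alpha^{-q/2}\geq\left(1-\frac{2}{d\alpha}\right)^\alpha S^{-q/2}.
\]
\end{lem}

\begin{proof}
Let $x_\alpha=(1-\frac1\alpha,0,\dots,0)$ if $R<\frac12$, and $x_\alpha=0$ if $R\geq\frac12$. On the ball $B(x_\alpha,\frac1\alpha)\subset B$ we have $|x|>1-\frac2\alpha>R$ in the first case, and $|x|<\frac1\alpha<R$ in the second. In both cases \eqref{weight} gives $V(|x|)\geq(1-\frac2{d\alpha})^\alpha$ on this ball.

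Take $w\in H^1_0(B)$ with $\|Dw\|_2=1$, extended by zero. The function $u(x)=\alpha^{\frac{N-2}{2}}w(\alpha(x-x_\alpha))$ vanishes outside $B(x_\alpha,\frac1\alpha)$ and has $\|Du\|_2=1$. Hence
\[
S_\alpha^{-q/2}\geq\int_BV(|x|)|u|^q\dif x\geq\left(1-\frac{2}{d\alpha}\right)^\alpha\alpha^{-\sigma}\int_B|w|^q\dif x.
\]
Now take the supremum over $w$.
\end{proof}

\section{Estimates for $\Srad$}\label{sec:lower}

Let $u\in H^1_0(B)$ be radial with $\|Du\|_2=1$. Its profile is locally absolutely continuous on $(0,1]$ and vanishes at $r=1$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
u(r)^2\leq\int_r^1u'(t)^2\,t^{N-1}\dif t\int_r^1t^{1-N}\dif t\leq\frac1\omega\int_r^1t^{1-N}\dif t.
\end{equation}
Since $1-s\leq e^{-s}$, and $1-\frac{1-r}{1-R}\leq r$ for $r\leq1$, the weight satisfies
\begin{equation}\label{Vbound}
V(r)\leq e^{-\alpha r/R}\ \text{ on }[0,R),\qquad V(r)\leq r^\alpha\ \text{ on }[R,1].
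\end{equation}
When $R=0$, all terms below that come from the interval $[0,R)$ are to be read as zero.

\begin{lem}\label{lower}
Let $N\geq3$ and $\kappa=(N-2)^{-q/2}\omega^{1-q/2}$, so that $K=\kappa\,\Gamma(\sigma)$. For $R\in[0,1)$ and $\alpha>0$,
\[
\alpha^\sigma\Srad^{-q/2}\leq KR^\sigma+(N-2)\kappa\,\alpha^{\sigma-2}.
\]
\end{lem}

\begin{proof}
The right-hand side of \eqref{CS} equals $\frac{r^{2-N}(1-r^{N-2})}{(N-2)\omega}$. As $q>2$, it follows that
\[
\omega\,|u(r)|^q\,r^{N-1}\leq\kappa\,r^{\sigma-1}(1-r^{N-2})^{q/2}\leq\kappa\,r^{\sigma-1}(1-r^{N-2}).
\]
Multiply by $V(r)$, integrate and use \eqref{Vbound}:
\begin{align*}
\int_BV(|x|)|u|^q\dif x
&\leq\kappa\int_0^\infty e^{-\alpha r/R}\,r^{\sigma-1}\dif r+\kappa\int_0^1r^{\alpha+\sigma-1}(1-r^{N-2})\dif r\\
&=\kappa\,\Gamma(\sigma)\left(\frac R\alpha\right)^\sigma+\frac{(N-2)\kappa}{(\alpha+\sigma)(\alpha+\sigma+N-2)}.
\end{align*}
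The last denominator exceeds $\alpha^2$. Taking the supremum over $u$ proves the lemma.
\end{proof}

The next lemma is needed only for Theorem \ref{plane}.

\begin{lem}\label{lower2}
Let $N=2$. There is $C=C(p)$ such that, for $R\in[0,1)$ and $\alpha>4$,
\[
\alpha^2\Srad^{-q/2}\leq CR^2\left(\ln\frac\alpha R\right)^{q/2}+C\alpha^{1-q/2}.
\]
\end{lem}

\begin{proof}
Now \eqref{CS} is the well-known bound $2\pi u(r)^2\leq|\ln r|$; see \cite[Lemma 2.5]{BST}. Together with \eqref{Vbound} it gives
\[
(2\pi)^{\frac q2-1}\,\Srad^{-q/2}\leq\int_0^Re^{-\alpha r/R}|\ln r|^{q/2}\,r\dif r+\int_0^1r^{\alpha+1}|\ln r|^{q/2}\dif r.
\]
The second integral equals $\Gamma(1+\frac q2)(\alpha+2)^{-1-q/2}$. In the first, put $r=Rt/\alpha$. Since $\ln\frac\alpha R>1$, we have $|\ln r|\leq(1+|\ln t|)\ln\frac\alpha R$, so this integral is at most
\[
\left(\frac R\alpha\right)^2\left(\ln\frac\alpha R\right)^{q/2}\int_0^\infty e^{-t}(1+|\ln t|)^{q/2}\,t\dif t.\qedhere
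\]
\end{proof}

\section{Symmetry breaking: Proofs of Theorems \ref{main} and \ref{plane}}

\begin{proof}[Proof of Theorem \ref{main}]
The minimum in \eqref{condition} is $e^{4/(dq)}$, and the exponent of $R$ is $2\sigma/q$. Raised to the power $q/2$, the hypothesis therefore reads $KR^\sigma<e^{-2/d}S^{-q/2}$. By Lemmas \ref{upper} and \ref{lower}, for $\alpha>4$,
\begin{equation}\label{gap}
\alpha^\sigma\left(S_\alpha^{-q/2}-\Srad^{-q/2}\right)\geq\left(1-\frac2{d\alpha}\right)^\alpha S^{-q/2}-KR^\sigma-(N-2)\kappa\,\alpha^{\sigma-2}.
\end{equation}
Since $\sigma<2$, the right-hand side tends to $e^{-2/d}S^{-q/2}-KR^\sigma>0$ as $\alpha\to\infty$. Hence $S_\alpha<\Srad$ for all large $\alpha$, and groundstates are then nonradial. The limit is continuous in $R$, and the convergence is uniform in $R$ because $\frac12\leq d\leq1$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
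By hypothesis $R^{4/q}\ln\alpha\to0$, and in particular $R\to0$. Thus
\[
R^2\left(\ln\frac\alpha R\right)^{q/2}=\left(R^{4/q}\ln\alpha+R^{4/q}|\ln R|\right)^{q/2}\to0.
\]
As $q>2$, Lemma \ref{lower2} shows that $\alpha^2\Srad^{-q/2}\to0$. On the other hand, Lemma \ref{upper} gives $\liminf_{\alpha\to\infty}\alpha^2S_\alpha^{-q/2}\geq e^{-4}S^{-q/2}>0$. So $S_\alpha<\Srad$ for all large $\alpha$.
\end{proof}

\section{Final remarks and related problems}

\begin{itemize}
\item Condition \eqref{condition} can hold only for $R<\frac12$. Indeed, for $R\geq\frac12$ the test functions in Lemma \ref{upper} are centred at the origin, and by Schwarz symmetrisation we may take $w$ radial. The lemma then holds with $\Srad$ in place of $S_\alpha$. So does \eqref{gap}, whose left-hand side becomes zero, and letting $\alpha\to\infty$ rules out \eqref{condition}.
\item We do not address the question, raised in \cite[Section 7]{MM}, of how large $R$ may be for symmetry breaking to occur.
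\item Is the exponent $\frac{p+1}{4}$ in Theorem \ref{plane} optimal?
\end{itemize}

\end{document}
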